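\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{construction}{\medskip\noindent\textbf{Construction: }}{\medskip}

\newcommand\buchi{B\"uchi}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\T{\mathcal T}
\newcommand\cost{\mathit{cost}}
\newcommand\first{\mathit{first}}

\title{Exact Complementation for Every Acceptance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of complementing a nondeterministic automaton on infinite words depends on its acceptance condition, and it has so far been studied one class of conditions at a time.
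For \buchi\ and parity automata it is known up to a small polynomial factor.
For Rabin and Streett automata, the upper and lower bounds agree only up to a constant factor in the exponent, and less is known for general Emerson--Lei conditions.
This paper determines the cost for all of these conditions at once.
We give a single construction that complements automata with any Muller or Emerson--Lei condition on their transitions into \buchi\ automata with accepting transitions.
For every condition and every number of states, its worst case cannot be improved by even one state.
Evaluating the bound gives the cost of Rabin, generalised Rabin, and Streett complementation up to a factor that does not depend on the number of states.
For Rabin automata with $n$ states and $k$ pairs it is $\Theta(k\,n\,t(n)^k)$, where $t(n)\approx(0.76\,n)^n$.
\end{abstract}

\section{Introduction}

There are two reasons to ask how the cost of complementation depends on the acceptance condition.
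Complementation is the expensive step in deciding monadic second-order logic~\cite{Buc62} and in checking language inclusion.
And the automata to which it is applied are often not \buchi\ automata: current tools exchange automata whose acceptance condition is an arbitrary Boolean combination of requirements that colours be seen finitely or infinitely often~\cite{EL87,HOA15}.

The \buchi\ condition is the best understood.
The results of Safra~\cite{Saf88} and Michel~\cite{Mic88} place the cost for $n$ states in $n^{\Theta(n)}$.
Kupferman and Vardi~\cite{KV01} obtained a simpler construction from level rankings, and Friedgut, Kupferman, and Vardi~\cite{FKV06} reduced its size to about $(0.96\,n)^n$ by admitting only tight rankings.
Yan~\cite{Yan08} proved a lower bound of about $(0.76\,n)^n$, which Schewe~\cite{Sch09} matched up to a factor in $O(n^2)$.
Schewe and Varghese then gave tight bounds for generalised \buchi\ automata~\cite{SV12}, and bounds within a factor in $O(n)$ for parity automata with priorities on their transitions~\cite{SV14}.

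For richer conditions the gaps are much wider.
Constructions for Rabin and Streett automata with $k$ pairs have been given by Klarlund~\cite{Kla91} and by Kupferman and Vardi~\cite{KV05}, among others.
Cai, Zhang, and Luo~\cite{CZL09} showed that Rabin complementation costs $2^{\Theta(nk\log n)}$ states for a wide range of $k$.
Cai and Zhang~\cite{CZ11a,CZ11b} showed that Streett complementation costs $2^{\Theta(n\log n+nk\log k)}$ states for $k\in O(n)$.
These results leave the constants in the exponents open.

For Emerson--Lei automata, Safra and Vardi~\cite{SV89} established a doubly exponential bound.
Havlena, Leng\'al, and \v{S}mahl\'ikov\'a~\cite{HLS25} recently improved the upper bounds to $O\big(n^k(0.76\,n)^{nk}\big)$ for Rabin automata with $k$ pairs and to $O\big(n^{2^k}(0.76\,nk)^{n2^k}\big)$ for arbitrary conditions over $k$ colours.
They point out how little is known about precise bounds beyond the simplest conditions; see~\cite{AHL26} for a current overview.

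In this paper we determine the exact cost for every condition.
We first replace rankings, which have to be designed anew for each condition, by edge-labelled graphs that are maximal in a sense that applies to all conditions.
We then build a complement automaton from these graphs, and show that no \buchi\ automaton for the complement of a full automaton has fewer states.
The exact bound refers to acceptance on transitions.
It carries over to acceptance on states and to a fixed alphabet, at the price of a shift in $n$ that depends only on the number of colours.
Finally, we evaluate the bound for Rabin, generalised Rabin, and Streett conditions.

\section{Preliminaries}

\subsection{Automata}

Let $\Gamma$ be a finite set of \emph{colours}.
A \emph{label} is a subset of $\Gamma$, and a \emph{condition} is a non-empty set $\F$ of labels.
An \emph{$\F$-automaton} $\A=(\Sigma,Q,I,T)$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, initial states $I\subseteq Q$, and transitions $T\subseteq Q\times\Sigma\times2^\Gamma\times Q$.
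A \emph{run} on a word $\alpha\in\Sigma^\omega$ is a sequence of transitions $(q_t,\alpha(t),c_t,q_{t+1})$ with $q_0\in I$.
It is \emph{accepting} if the set of colours that occur in infinitely many $c_t$ belongs to $\F$.
The language $\mathcal L(\A)$ consists of the words with an accepting run.
We write $\delta(S,\sigma)$ for the set of $\sigma$-successors of $S\subseteq Q$.

Every satisfiable Muller or Emerson--Lei condition over $\Gamma$ is a condition in this sense.
A \emph{\buchi\ automaton} has a single colour, which must be seen infinitely often, and we call the transitions that carry it accepting.
Moving the acceptance from its transitions to its states at most doubles the number of states.

A \emph{graph} on a set $V$ is a set of \emph{edges} $(p,c,q)\in V\times2^\Gamma\times V$.
The label of a finite walk is the union of the labels of its edges, and acceptance is defined for infinite walks as it is for runs.
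We put
\[
GG'=\{(p,c\cup c',r)\mid (p,c,q)\in G,\ (q,c',r)\in G'\}
\qquad\text{and}\qquad
1_V=\{(p,\emptyset,p)\mid p\in V\}.
\]
Each letter $\sigma$ defines the graph $T_\sigma=\{(p,c,q)\mid(p,\sigma,c,q)\in T\}$.
In the \emph{full} $\F$-automaton on $Q$ (cf.~\cite{SS78,Yan08}), all states are initial, the letters are the graphs on $Q$, and $T_\sigma=\sigma$.

We fix a condition $\F$ and a set $Q$ of $n$ states.

\subsection{Closed Graphs and Acceptance}

A graph $G$ on $V$ is \emph{closed} if $1_V\subseteq G$ and $GG\subseteq G$.
A closed graph thus determines its set of vertices, and it contains an edge for each of its finite walks.
The \emph{closure} of a graph is the least closed graph on the same vertices that contains it.

Let $G$ be closed.
We write a \emph{loop} $(p,c,p)\in G$ as $(p,c)$.
It is \emph{accepting} if $c\in\F$, and \emph{safe} if $G$ has no accepting loop $(p,c')$ with $c'\supseteq c$.

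For $D\in\F$, consider the vertices $p$ at which $D$ is maximal among the labels of accepting loops.
Call two of them equivalent if $(p,D,q)$ and $(q,D,p)$ are edges.
For each equivalence class $K$, we call $(K,D)$ an \emph{obligation} of $G$.
An edge $(p,c,q)$ is \emph{inside} $(K,D)$ if $p,q\in K$ and $c\subseteq D$.

\begin{lemma}\label{lem:basic}
Let $G$ be a closed graph.
\begin{enumerate}
\item[(a)] If $(p,c)$ is a loop and $(p,a,q),(q,b,p)\in G$ with $a\cup b\subseteq c$, then, for all $c'\supseteq c$, $(p,c')$ is a loop if and only if $(q,c')$ is.
\item[(b)] If $(K,D)$ is an obligation, then a walk from $K$ to $K$ whose label is contained in $D$ uses only edges inside $(K,D)$.
\item[(c)] If $G$ is finite, then every accepting infinite walk eventually stays inside one obligation.
\item[(d)] An edge $(p,c,q)$ is inside no obligation if $c$ contains the label of a safe loop at $p$ or at $q$.
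\end{enumerate}
\end{lemma}

\begin{proof}
For (a), surround the loop with label $c'$ by the two given edges.
For (b), let the walk start in $p$ and pass through $r$.
Then $(p,D,r)$ and $(r,D,p)$ are edges, so $r\in K$ by (a).

For (c), let $c\in\F$ be the set of colours seen infinitely often, and let $p$ be visited infinitely often.
From some point on, all pieces of the walk from $p$ to $p$ have labels contained in $c$, and long pieces have label $c$.
So $(p,c)$ is an accepting loop, and $p$ belongs to an obligation $(K,D)$ with $c\subseteq D$.
Now apply (b).

Part (d) holds because every vertex of an obligation $(K,D)$ has an accepting loop with label~$D$.
\end{proof}

\subsection{Tight Graphs}

A closed graph $M$ is \emph{tight} if, in every closed graph $M'\supsetneq M$ on the same vertices, some safe loop of $M$ is no longer safe.
It is \emph{grounded} if every vertex has an incoming edge from a vertex with a safe loop.

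For the \buchi\ condition, the grounded tight graphs correspond to the tight level rankings of~\cite{FKV06}.
The safe loops are found at the odd ranks, and the obligations are the even ranks (see Lemma~\ref{lem:genbuchi}).
Saturating a graph with edges is also a standard step in the theory of universal graphs~\cite{CFGO22}.
There, all cycles are constrained, while we protect only the safe loops.

Let $\T$ be the set of grounded tight graphs on subsets of $Q$, including the graph on the empty set.
Let $w=2^n-1$ if $\Gamma\in\F$, and $w=0$ otherwise.
The exact cost of complementation will turn out to be
\[
\cost_\F(n)\;=\;w\;+\sum_{M\in\T}\max\Big\{1,\ \sum_{(K,D)\text{ obligation of }M}\big(2^{|K|}-1\big)\Big\}.
\]

\subsection{Templates}

Rankings of successive levels of a run can be compared because they take their values in the same chain of numbers.
We need a replacement for this chain, and it must be determined by the tight graph, so that storing it costs nothing.
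Our argument is modelled on the uniqueness of maximal essential extensions, as known for the MacNeille completion of a partial order~\cite{BB67}.

Let $H$ be a closed graph, possibly infinite, and let $f$ map a set $S\subseteq Q$ to vertices of $H$.
The \emph{pull-back} $f^{-1}H=\{(p,c,q)\mid(f(p),c,f(q))\in H\}$ is a closed graph on $S$.
We call $f$ \emph{tight} if, in every closed $H'\supsetneq H$ on the same vertices, some safe loop of $H$ at a vertex of $f(S)$ is no longer safe.

\begin{lemma}\label{lem:tightmap}
A map $f$ is tight if and only if (i) $f^{-1}H$ is tight and (ii) $f^{-1}H'\neq f^{-1}H$ for all closed $H'\supsetneq H$ on the same vertices.
\end{lemma}

\begin{proof}
By the definitions, (i) and (ii) together imply that $f$ is tight, and a tight map satisfies (ii).
Let $f$ be tight and let $M'\supsetneq f^{-1}H$ be closed.
The closure $H'$ of $H$ together with the images of the edges of $M'$ is strictly larger than $H$.
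A walk between vertices of $f(S)$ decomposes into images of edges of $M'$ and walks in $H$ between vertices of $f(S)$.
Hence $f^{-1}H'=M'$, and the safe loop that is lost in $H'$ is also lost in $M'$.
\end{proof}

Two vertices of a closed graph are \emph{twins} if edges with label $\emptyset$ join them in both directions.
Twins have the same edges, also in every larger closed graph.
Merging twins therefore affects neither pull-backs nor the tightness of maps.
A \emph{frame} is a closed graph without distinct twins that admits a tight map.

\begin{lemma}\label{lem:frame}
A frame has at most $2^{n2^{|\Gamma|}}$ vertices, and its only automorphism is the identity.
\end{lemma}

\begin{proof}
Let $f$ be a tight map into the frame $H$, and put $X(h)=\{(p,a)\mid(f(p),a,h)\in H\}$.
Consider all triples $(h,c,h')$ such that $(p,a)\in X(h)$ implies $(p,a\cup c)\in X(h')$.
They form a closed graph that contains $H$.
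It has the same pull-back as $H$, because $(p,\emptyset)\in X(f(p))$, so it equals $H$.
Vertices with the same value of $X$ are thus twins, which gives the bound.

For an automorphism $\pi$, the graph $H'=\{(h,c,\pi^j(h'))\mid(h,c,h')\in H,\ j\in\mathbb Z\}$ is closed and contains $H$.
A loop $(h,c)$ of $H'$ stems from an edge $(h,c,\pi^i(h))\in H$.
As $\pi$ has finite order, the images of this edge under the powers of $\pi^i$ form a closed walk, so $(h,c)$ is a loop of $H$.
Since $H'$ has no new loops, tightness gives $H'=H$.
Hence $h$ and $\pi(h)$ are twins, and therefore equal.
\end{proof}

A frame $R$ \emph{extends} a frame $H$ if $H$ is an induced subgraph of $R$ and all tight maps into $H$ are also tight as maps into $R$.
It suffices that \emph{one} of them remains tight.
Indeed, every closed graph larger than $R$ then has a new loop at a vertex of $H$.
Its restriction to the vertices of $H$ is thus larger than $H$, and the tightness of any other map into $H$ applies to this restriction.

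A \emph{template} is a frame without proper extensions.
By Lemma~\ref{lem:frame}, every frame extends to a template, and there are finitely many templates up to isomorphism.
We fix one from each isomorphism class and use only these.

One template is the graph $\top$ with a single vertex and all loops.
Every map into $\top$ is tight, including the empty map.
An extension of $\top$ must therefore be \emph{complete}, that is, contain all possible edges, and so it has a single vertex.

\begin{proposition}\label{prop:unique}
If $f$ and $f'$ are tight maps into templates $H$ and $H'$ with $f^{-1}H={f'}^{-1}H'$, then $H=H'$ and $f=f'$.
\end{proposition}

\begin{proof}
Let $M$ be the common pull-back, a graph on $S$.
Take the disjoint union of $H$ and $H'$, join $f(p)$ and $f'(p)$ by edges with label $\emptyset$ in both directions for all $p\in S$, and form the closure.
The pull-back of this graph under $f$ is $M$.
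Enlarge it to a closed graph $J$ on the same vertices that is maximal subject to $f^{-1}J=M$.
Then also ${f'}^{-1}J=M$.

By Lemma~\ref{lem:tightmap}, both $f$ and $f'$ are tight maps into $J$.
By part (ii) of that lemma, $H$ and $H'$ are induced subgraphs of $J$.
Merging the twins of $J$ thus yields a frame that extends both $H$ and $H'$, and in which $f(p)=f'(p)$ for all $p$.
Neither extension is proper, so there is an isomorphism $\pi$ from $H$ to $H'$ with $\pi\circ f=f'$.
Hence $H=H'$, and $\pi$ is the identity by Lemma~\ref{lem:frame}.
\end{proof}

\section{Complementation for Arbitrary Conditions}\label{sec:upper}

The complement automaton guesses a template and maps the runs of the given automaton to walks in it.
By Lemma~\ref{lem:basic}(c), it remains to check that none of these walks stays inside an obligation.
We do so with a cut-point construction~\cite{MH84} that inspects one obligation at a time, as Schewe~\cite{Sch09} does for even ranks and Schewe and Varghese~\cite{SV14} do for parity automata.

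\subsection{Construction}

For each template $H$, fix an enumeration $(K_1,D_1),(K_2,D_2),\ldots$ of its obligations.
A map $f$ into $H$ \emph{occupies} $j$ if $f^{-1}(K_j)\neq\emptyset$.
Let $\first(f)=(j,f^{-1}(K_j))$ for the least occupied $j$, and let $\first(f)=(0,\emptyset)$ if there is none.
We call $f$ \emph{admissible} if it is tight and, unless $H=\top$, its pull-back is grounded.

\begin{construction}
For an $\F$-automaton $\A=(\Sigma,Q,I,T)$, define the \buchi\ automaton $\C$ as follows.
\begin{itemize}
\item Its states are the tuples $(H,f,j,O)$, where $H$ is a template, $f$ is an admissible map into $H$, and either $\emptyset\neq O\subseteq f^{-1}(K_j)$ or $(j,O)=\first(f)=(0,\emptyset)$.

\item Its initial state is $(\top,f,\first(f))$, where $f$ has domain $I$.

\item Let $(H,f,j,O)$ be a state, let $S$ be the domain of $f$, and let $\sigma\in\Sigma$.
Consider any admissible map $f'$ from $\delta(S,\sigma)$ into $H$ such that
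\begin{equation}\label{eq:hom}
(f(p),c,f'(q))\in H\quad\text{for all }(p,c,q)\in T_\sigma\text{ with }p\in S.
\end{equation}
Let $P$ be the set of all $q\in{f'}^{-1}(K_j)$ for which there is an edge $(p,c,q)\in T_\sigma$ with $p\in O$ and $c\subseteq D_j$, where $P=\emptyset$ for $j=0$.
There is a $\sigma$-transition to $(H,f',j',O')$, where
\begin{enumerate}
\item $(j',O')=(j,P)$ if $P\neq\emptyset$,
\item $(j',O')=(l,{f'}^{-1}(K_l))$ if $P=\emptyset$ and $l$ is the least index above $j$ that $f'$ occupies, and
\item $(j',O')=\first(f')$ if $P=\emptyset$ and $f'$ occupies no index above $j$.
\end{enumerate}

\item If $H=\top$, there are also $\sigma$-transitions, called \emph{jumps}, to all states $(H',f',j',O')$ in which $H'\neq\top$ and $f'$ has domain $\delta(S,\sigma)$.

\item The accepting transitions are those of case 3.
\end{itemize}
Unreachable states are removed.
\end{construction}

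While its template is $\top$, the automaton can read every letter.
It jumps at most once, and afterwards keeps its template.
The domain of $f$ is always the set of states that $\A$ can reach on the input read so far.

\subsection{Correctness}

We prove the two inclusions separately.

\begin{lemma}\label{lem:sound}
Every word accepted by $\A$ is rejected by $\C$.
\end{lemma}

\begin{proof}
Suppose that both automata have an accepting run on the same word, and let $q_t$ be the state of $\A$ at time $t$.
The states of $\C$ eventually have the form $(H,f_t,j_t,O_t)$ for a fixed $H$.
By~\eqref{eq:hom}, the vertices $f_t(q_t)$ then form an accepting walk in $H$.
By Lemma~\ref{lem:basic}(c), this walk stays inside an obligation $(K_l,D_l)$ from some time on, and $l$ is occupied from then on.

After the next accepting transition of $\C$ we have $j_t\leq l$.
As long as $j_t<l$, case 3 does not apply, and case 2 does not skip $l$.
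Since another accepting transition follows, $j_t$ reaches $l$, and at that moment $O_t=f_t^{-1}(K_l)$ contains $q_t$.
By induction, $q_t\in O_t$ holds and case 1 applies at all later times.
So the run of $\C$ is not accepting.
\end{proof}

For the converse, we obtain the template from the rejected word.
We factorise the word by Ramsey's theorem, as in \buchi's proof~\cite{Buc62}, identify the levels at which it is cut, and add as many edges as possible.

\begin{lemma}\label{lem:complete}
Every word rejected by $\A$ is accepted by $\C$.
\end{lemma}

\begin{proof}
Let $\A$ reject $\alpha$, and let $S_t$ be the set of states reachable on its first $t$ letters.
For $s<t$, let $G_{s,t}$ consist of the edges of $T_{\alpha(s)}\cdots T_{\alpha(t-1)}$ that start in $S_s$.
By Ramsey's theorem there are $0<t_0<t_1<\cdots$, a set $S$, and a graph $E$ on $S$ with $S_{t_i}=S$ and $G_{t_i,t_j}=E$ for all $i<j$.
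Thus $EE=E$.
No loop of $E$ has its label in $\F$, since repeating it would give an accepting run.

The \emph{run DAG} has the vertices $(q,t)$ with $t\geq t_0$ and $q\in S_t$, and an edge with label $c$ from $(p,t)$ to $(q,t+1)$ whenever $(p,c,q)\in T_{\alpha(t)}$.
Add edges with label $\emptyset$ from $(q,t_i)$ to $(q,t_j)$ for all $q\in S$ and all $i,j$, and form the closure.
Let $f_t(q)=(q,t)$ for $q\in S_t$.
The pull-back of the closure under $f_{t_0}$ is $1_S\cup E$.
For every loop $(q,c)$ of $E$, the loop $((q,t_0),c)$ is therefore safe.
Let $Z$ be the set of these safe loops.
By Zorn's lemma, the closure is contained in a closed graph $J$ on the same vertices that is maximal subject to all loops in $Z$ being safe.

We claim that $f_t$ is a tight map into $J$ for every $t\geq t_0$.
Let $t_i\leq t<t_{i+1}$, and let $((q,t_0),c)\in Z$.
The run DAG has a path with label $c$ from $(q,t_i)$ to $(q,t_{i+1})$, and this path visits some vertex $(p,t)$.
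In $J$, the vertices $(q,t_0)$ and $(p,t)$ are thus joined in both directions by edges whose labels are contained in $c$.
By Lemma~\ref{lem:basic}(a), in every closed graph that contains $J$, $((p,t),c)$ is a loop, and it is safe if and only if $((q,t_0),c)$ is safe.
The claim now follows from the maximality of $J$.

The pull-back $f_t^{-1}J$ is also grounded.
Every vertex of $E$ has an incoming edge, and is hence reachable in $E$ from a vertex with a loop.
So every vertex of $J$ is reachable from a vertex $(q,t_0)$ that has a loop in $Z$.
As we have just seen, this vertex is reachable from a vertex $(p,t)$ that has a safe loop.

Merge the twins of $J$, extend the resulting frame to a template $H$, and regard the $f_t$ as maps into $H$.
They are admissible, consecutive maps satisfy~\eqref{eq:hom}, all $f_{t_i}$ are equal, and the loops in $Z$ remain safe.
Hence $\C$ has a run on $\alpha$ whose state at each time $t\geq t_0$ has the form $(H,f_t,j_t,O_t)$; if $H\neq\top$, it enters the first of these states by a jump.

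Suppose that this run is not accepting.
Then $j_t$ is eventually non-decreasing, so that eventually only case 1 applies, for a fixed index $j$.
By K\"onig's lemma, the run DAG has an infinite path whose image stays inside $(K_j,D_j)$.
This path visits $(q,t_i)$ and $(q,t_{i'})$ for some $q$ and some $i<i'$.
Then $E$ has a loop $(q,c)$ with $c\subseteq D_j$, and $f_{t_0}(q)\in K_j$.
So a safe loop lies inside an obligation, contrary to Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{corollary}
The automaton $\C$ recognises $\Sigma^\omega\smallsetminus\mathcal L(\A)$. \qed
\end{corollary}

\subsection{Complexity}

The template and the map appear in the states only to describe the transitions.
Both can be recovered from the pull-back.

\begin{theorem}\label{theo:upper}
For an $\F$-automaton $\A$ with $n$ states, $\C$ has at most $\cost_\F(n)$ states.
\end{theorem}

\begin{proof}
In a state $(H,f,j,O)$, the graph $M=f^{-1}H$ is tight by Lemma~\ref{lem:tightmap}, and it determines $H$ and $f$ by Proposition~\ref{prop:unique}.
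The obligations of $M$ are the pairs $(f^{-1}(K_j),D_j)$ for the occupied indices $j$, and these pairs are distinct.
Each $M\in\T$ thus accounts for at most $\max\{1,\sum_{(K,D)}(2^{|K|}-1)\}$ states.

If $M$ is not grounded, then $H=\top$, the domain $S$ of $f$ is non-empty, and $\Gamma\in\F$, as the loops with label $\Gamma$ would otherwise be safe.
In this case $\top$ has a single obligation, and all edges are inside it.
By induction along a run, $O=S$ holds in all reachable states with template $\top$.
This leaves at most $w$ further states.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

Let $\A$ now be the full $\F$-automaton on $Q$, and let $\B$ be a \buchi\ automaton with $m$ states for the complement of its language.
As in Yan's technique~\cite{Yan08}, we distinguish states of $\B$ by inserting cycles into accepting runs.

For a state $s$ of $\B$, let $R(s)$ be the set of states that $\A$ can reach on some word on which $\B$ can reach $s$.
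The \emph{profile} $\Lambda(s)$ consists of all $(p,c,q)$ with $p,q\in R(s)$ such that $\A$ has a path with label $c$ from $p$ to $q$ on some word, possibly empty, that leads $\B$ from $s$ to $s$.
It is a closed graph on $R(s)$.
We count the states of $\B$ by their profiles.

\subsection{Construction}

Besides the graphs in $\T$, we need graphs that represent a partly inspected obligation.
Let $M\in\T$ be a graph on $S$, let $(K,D)$ be an obligation of $M$, and let $\emptyset\neq O\subsetneq K$.
The \emph{split} of $M$ at $(K,D,O)$ is obtained by deleting the edges inside $(K,D)$ that lead from $O$ to $K\smallsetminus O$.
It has the same loops as $M$.

\begin{lemma}\label{lem:split}
A split $L$ of $M\in\T$ is closed.
If $L'\supseteq L$ is a closed graph on $S$ in which all safe loops of $M$ are safe, then $L'\subseteq M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b), a walk in $M$ from $O$ to $K\smallsetminus O$ whose label is contained in $D$ stays inside $(K,D)$, and hence uses a deleted edge.
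So $L$ is closed.

Call an edge $(r,a,p)\in M$ \emph{anchored} if $a$ contains the label of a safe loop at $r$.
Consider all $(p,c,q)$ such that $(r,a\cup c,q)\in M$ for every anchored edge $(r,a,p)$.
They form a closed graph on $S$ that contains $M$.
If $(r,d)$ is safe in $M$, then it is anchored, so every loop $(r,c)$ of this graph with $c\supseteq d$ belongs to $M$.
All safe loops thus remain safe, and the graph equals $M$ by tightness.

Suppose now that $(p,c,q)\in L'\smallsetminus M$.
By the previous paragraph, there are a safe loop $(r,d)$ and an edge $(r,a,p)\in M$ with $d\subseteq a$ such that $e=(r,a\cup c,q)\notin M$.
By Lemma~\ref{lem:basic}(d), $(r,a,p)\in L$, and hence $e\in L'$.
As $M$ is tight, there are a safe loop $(r',d')$ of $M$ and a walk
\[
e_0\,e\,e_1\,e\cdots e\,e_k\qquad(k\geq1,\ e_0,\ldots,e_k\in M)
\]
from $r'$ to $r'$ whose label contains $d'$ and belongs to $\F$.
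Add $d$ to the labels of $e_0,\ldots,e_{k-1}$, which end in $r$, and add $d'$ to the label of $e_k$, which ends in $r'$.
This does not change the label of the walk.
The modified edges belong to $M$, and by Lemma~\ref{lem:basic}(d) they belong to $L$.
So $(r',d')$ is not safe in $L'$, a contradiction.
\end{proof}

Consequently, a split $L$ determines $M$ as the largest closed graph on $S$ that contains $L$ and keeps its safe loops safe.
It also determines $(K,D,O)$: the edges in $M\smallsetminus L$ have the sources $O$, the targets $K\smallsetminus O$, and the largest label $D$.
Moreover, no split is tight.
The graphs in $\T$ and their splits are therefore pairwise distinct.
We construct a word for each of them.

\begin{construction}
Let $M\in\T$ be a graph on $S$ with the obligations $(K_1,D_1),\ldots,(K_r,D_r)$, and let $\Delta$ be the set of its safe loops.
Fix $c_0\in\F$.
For a graph $G$ on $S$, let $\widehat G$ be the letter $G\cup\{(x,c_0,x)\mid x\in Q\smallsetminus S\}$.
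A \emph{test word} has the form
\[
1_S\ \widehat L^{\,m+1}\,\widehat U_1\ \widehat L^{\,m+1}\,\widehat U_2\ \widehat L^{\,m+1}\,\widehat U_3\cdots.
\]
\begin{itemize}
\item In the test word for $M$, we let $L=M$ and $U_i=\Delta\cup\{(p,D_l,p)\mid p\in K_l,\ l\not\equiv i \pmod r\}$, with $U_i=\Delta$ if $r=0$.
\item In the test word for the split at $(K,D,O)$, we let $L$ be this split and $U_i=\Delta\cup\big((K\smallsetminus O)\times\{D\}\times O\big)$.
\end{itemize}
\end{construction}

\subsection{Correctness}

\begin{lemma}\label{lem:test}
On a test word, the set of states that $\A$ can reach after any letter of a block $\widehat L^{\,m+1}$ is $S$.
All test words are rejected by $\A$.
\end{lemma}

\begin{proof}
The first letter leads to $S$, no later letter leaves $S$, and $1_S\subseteq L$.
All vertices with a safe loop remain reachable after $\widehat U_i$.
As $M$ is grounded, every vertex is the target of an anchored edge, and anchored edges belong to $L$ by Lemma~\ref{lem:basic}(d).
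This proves the first claim.

After its first step, a run is a walk in $M$.
If it is accepting, it eventually stays inside an obligation $(K_l,D_l)$, and thus eventually avoids $\Delta$.

In the test word for $M$, the graphs $U_i$ with $i\equiv l\pmod r$ have no edge inside $(K_l,D_l)$.
Indeed, $K_{l'}\cap K_l\neq\emptyset$ and $D_{l'}\subseteq D_l$ imply $l'=l$, by the maximality of $D_{l'}$.
So there is no accepting run.

In the test word for a split, an accepting run would eventually move from $K\smallsetminus O$ to $O$ with label $D$ on every $\widehat U_i$, and move back in between.
Since $L$ is closed, the label of the way back is not contained in $D$.
Hence $K_l\cap K\neq\emptyset$ and $D_l\supsetneq D$, contrary to the maximality of $D$.
\end{proof}

Fix an accepting run of $\B$ on a test word.
Among the $m+1$ states reached after the letters of the $i$th block $\widehat L^{\,m+1}$, some state $s_i$ occurs twice, and we fix one of these occurrences.
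A state is \emph{recurrent} if it equals $s_i$ for infinitely many $i$.

\begin{lemma}\label{lem:pump}
\begin{enumerate}
\item[(a)] $R(s_i)=S$ and $L\subseteq\Lambda(s_i)$ for all $i$.
\item[(b)] No infinite walk $e_iu_ie_{i+1}u_{i+1}\cdots$ with $e_j\in\Lambda(s_j)$ and $u_j\in U_j$ for all $j\geq i$ is accepting.
\item[(c)] $\Lambda(s)\subseteq M$ for every recurrent state $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:test} gives $S\subseteq R(s_i)$.
The remainder of the test word is accepted by $\B$ from $s_i$, and by $\A$ from every state outside $S$.
So no such state is in $R(s_i)$.
The cycle at $s_i$ reads a positive power of $\widehat L$, which gives $L\subseteq\Lambda(s_i)$.

(b) For all $j\geq i$, insert at $s_j$ a cycle of $\B$ that witnesses $e_j\in\Lambda(s_j)$.
The run of $\B$ remains accepting.
On the new word, $\A$ can reach the source of $e_i$ and then follow the walk, waiting on loops with label $\emptyset$ while it reads the letters of the original blocks.
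An accepting walk would thus give a word that both automata accept.

(c) Suppose that $\Lambda(s)$ has an accepting loop $(p,d')$ with $d'\supseteq d$ for some $(p,d)\in\Delta$.
Choose $e_j=(p,d')$ if $s_j=s$ and $e_j=(p,\emptyset)$ otherwise, and choose $u_j=(p,d)$.
This contradicts (b).
So the safe loops of $M$ are safe in $\Lambda(s)$.
The claim follows from the tightness of $M$ if $L=M$, and from Lemma~\ref{lem:split} if $L$ is a split.
\end{proof}

\begin{lemma}\label{lem:profsplit}
Every split is the profile of a state of $\B$.
\end{lemma}

\begin{proof}
Consider the test word for the split $L$ at $(K,D,O)$.
For almost all $i$, the state $s_i$ is recurrent, so that $L\subseteq\Lambda(s_i)\subseteq M$.
If none of these profiles equals $L$, then each contains an edge $e_i$ from $O$ to $K\smallsetminus O$ whose label is contained in $D$.
The graph $U_i$ connects the target of $e_i$ to the source of $e_{i+1}$ with label $D$.
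The resulting walk is accepting, contrary to Lemma~\ref{lem:pump}(b).
\end{proof}

\begin{lemma}\label{lem:proftight}
A graph $M\in\T$ with $r$ obligations is the profile of at least $\max\{1,r\}$ states of $\B$.
\end{lemma}

\begin{proof}
Consider the test word for $M$.
There is a recurrent state, and all recurrent states have the profile $M$ by Lemma~\ref{lem:pump}.

For large $i$, the segment of the run from $s_i$ to $s_{i+1}$ connects two recurrent states, and it reads $\widehat U_i$ once and otherwise only $\widehat M$.
Choose such a segment that contains an accepting transition, and follow it by a shortest sequence of such segments that returns to its first state.
The segments of the resulting cycle start in pairwise distinct recurrent states.

If there are fewer than $r$ of them, then there is an index $l$ such that none of these segments has a number $i\equiv l\pmod r$.
For $p\in K_l$, every letter on the cycle then contains the loop $(p,D_l)$.
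Take the prefix of the test word up to the chosen segment, and continue it by repeating the word of the cycle forever.
Both $\A$ and $\B$ accept this word, a contradiction.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{theo:lower}
Every \buchi\ automaton for the complement of the language of the full $\F$-automaton with $n$ states has at least $\cost_\F(n)$ states.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:profsplit} and~\ref{lem:proftight}, a graph $M\in\T$ with $r$ obligations and its splits are together the profiles of at least
\[
\max\{1,r\}+\sum_{(K,D)}\big(2^{|K|}-2\big)=\max\Big\{1,\sum_{(K,D)}\big(2^{|K|}-1\big)\Big\}
\]
states.
The profiles obtained from different $M$ are distinct.

If $\Gamma\in\F$, let $L$ be the complete graph on a non-empty set $S\subseteq Q$, and let $U$ be the graph on $S$ without edges.
Then $\A$ has no run on $1_S\,\widehat L^{\,m+1}\,\widehat U^{\omega}$, and the proof of Lemma~\ref{lem:pump}(a) provides a state with profile $L$.
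These $w$ profiles have vertices but no safe loops, so they have not been counted before.
\end{proof}

With Theorem~\ref{theo:upper} we obtain our main result.

\begin{corollary}\label{cor:exact}
For every condition $\F$ and every $n$, complementing $\F$-automata with $n$ states into \buchi\ automata requires exactly $\cost_\F(n)$ states in the worst case. \qed
\end{corollary}

The full automaton has a large alphabet and parallel transitions.
Both can be removed by substituting words for letters, as in~\cite{Yan08}.
We call an automaton \emph{state-based} if the label of a transition depends only on its source.

\begin{proposition}\label{prop:state}
There is a state-based $\F$-automaton with $n+|\Gamma|+3$ states and $|\Gamma|+4$ letters such that every \buchi\ automaton for its complement has at least $\cost_\F(n)$ states.
\end{proposition}

\begin{proof}
The automaton has the states $W=Q\cup\{x,y,z\}$ with label $\emptyset$, and a state $s_\gamma$ with label $\{\gamma\}$ for each colour $\gamma$.
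The states in $Q$ are initial.
Two letters generate all permutations of $W$.
A third acts as the identity on $W$ with an additional edge from $x$ to $y$, and a fourth as the identity on $W\smallsetminus\{x\}$.
For each $\gamma$, one more letter exchanges $x$ and $s_\gamma$ and fixes the other states of $W$.
There are no further transitions.

By conjugating with permutations, we obtain words that \emph{copy} the paths ending in one state of $W$ to another state, that \emph{erase} them, or that \emph{paint} them with a colour, while all other paths wait.
To \emph{add} an edge $(p,c,q)$ with $p,q\neq z$, we copy $p$ to $z$, paint $z$ with the colours in $c$, copy $z$ to $q$, and erase $z$.

A non-empty word \emph{realises} a graph on $Q$ if its paths that start in $Q$ end in $Q$ and yield exactly the edges of this graph.
The following graphs can be realised.
\begin{itemize}
\item For a closed graph, add its edges one after the other.
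\item For a graph that consists of loops, treat each $p\in Q$ in turn: add $(p,c,y)$ for each loop $(p,c)$, erase $p$, copy $y$ to $p$, and erase $y$.
\item For a set of loops together with $(K\smallsetminus O)\times\{D\}\times O$, add $(p,D,x)$ for all $p\in K\smallsetminus O$, treat the loops as before, copy $x$ to all $q\in O$, and erase $x$.
\end{itemize}
Every letter used in the proof of Theorem~\ref{theo:lower} is a product of such graphs, so we can fix a word that realises it.

Given a \buchi\ automaton for the complement of the small automaton, replace its paths on these words by single transitions, which are accepting if the path contains an accepting transition.
This yields, on the same states, a complement of the full automaton restricted to the letters used.
The proof of Theorem~\ref{theo:lower} applies to it unchanged.
\end{proof}

For $n>|\Gamma|+3$, the cost of complementing state-based $\F$-automata into state-based \buchi\ automata therefore lies between $\cost_\F(n-|\Gamma|-3)$ and $2\,\cost_\F(n)$.

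\section{Rabin and Streett Automata}\label{sec:examples}

Corollary~\ref{cor:exact} reduces the complexity of complementation to counting tight graphs.
For Rabin and Streett conditions, these graphs turn out to be tight forms of the multidimensional and nested rankings used in~\cite{KV05,CZL09,CZ11a,HLS25}.

A \emph{layering} of a set is an ordered partition into non-empty blocks, each declared \emph{odd} or \emph{even}, in which no two consecutive blocks are even.
We count with exponential generating functions in $x$.
A block contributes $y=e^x-1$, and a block with a chosen non-empty subset contributes $e^{2x}-e^x=y+y^2$.

We use one standard estimate.
Let $\Psi\neq0$ be a rational function with non-negative Taylor coefficients and $\Psi(0)=0$.
Let $\eta_0$ be the least positive solution of $\Psi(\eta)=1$, and let $\rho=\ln(1+\eta_0)$.
Then $1-\Psi(y)$ has a simple zero at $x=\rho$.
It has no other zero in the disc $|x|\leq\rho$, because $|y|<\eta_0$ at all other points of this disc.
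If $A$ is analytic on the closed disc and $A(\rho)>0$, the expansion of meromorphic functions~\cite[Theorem~IV.10]{FS09} gives, for fixed $d\geq1$,
\begin{equation}\label{eq:pole}
[x^n]\ \frac{A(x)}{(1-\Psi(y))^d}\ \in\ \Theta\big(n^{d-1}\rho^{-n}\big).
\end{equation}

\subsection{Rabin and Generalised Rabin Conditions}

We start with the generalised \buchi\ condition $\{G\}$ over a set $G$ of $\ell\geq1$ colours.
A \emph{$G$-layering} is a layering in which each odd block is assigned a colour from $G$.
Its graph has all edges from earlier to later blocks, all edges within even blocks, and, within each odd block, all edges that avoid the colour of this block.

\begin{lemma}\label{lem:genbuchi}
The tight graphs for the condition $\{G\}$ are exactly the graphs of $G$-layerings, and distinct $G$-layerings have distinct graphs.
\end{lemma}

\begin{proof}
Order the strongly connected components of a closed graph $M$ topologically.
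Declare a component even if all colours occur in it, and otherwise declare it odd and assign it a missing colour.
Then merge consecutive even blocks.
The graph of the resulting layering is closed, contains $M$, and keeps its safe loops safe.
If $M$ is tight, it equals this graph.

Conversely, an edge that is missing from the graph of a layering either leads to an earlier block, or lies in an odd block and carries its colour.
As no two consecutive blocks are even, in both cases it closes a walk with label $G$ through an odd block, where all loops were safe.
Finally, the blocks are the strongly connected components of the graph, and their parities and colours can be read off their loops.
\end{proof}

Let $t(m)$ be the number of $G$-layerings of an $m$-element set.
Let $u(m)$ count these layerings together with a non-empty subset of one even block, and let $v(m)$ count those without even blocks.
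With $\Psi(y)=\ell y(1+y)$, the generating functions of $t$ and $u$ are
\[
\frac{1+y}{1-\Psi(y)}\qquad\text{and}\qquad\frac{y+y^2}{(1-\Psi(y))^2}.
\]
By~\eqref{eq:pole}, $t(m)\in\Theta(m!\,\rho_\ell^{-m})$ and $u(m)\in\Theta(m\,t(m))$, where $\rho_\ell=\ln\frac{1+\sqrt{1+4/\ell}}{2}$.
Thus $t(n)$ is about $(0.76\,n)^n$, $(1.18\,n)^n$, and $(1.57\,n)^n$ for $\ell=1,2,3$.

The \emph{generalised Rabin condition} with $k\geq1$ pairs has the colours $b_1,\ldots,b_k$ and $k$ further disjoint sets $G_1,\ldots,G_k$ of $\ell$ colours each.
A label $c$ belongs to it if $b_i\notin c$ and $G_i\subseteq c$ for some $i$.
The \emph{Rabin condition} is the case $\ell=1$.

\begin{theorem}\label{theo:rabin}
Complementing generalised Rabin automata with $n$ states and $k$ pairs requires exactly
\[
\sum_{m=0}^n\binom nm\Big(k\,u(m)\,t(m)^{k-1}+v(m)^k\Big)\ \in\ \Theta\big(k\,n\,t(n)^k\big)
\]
states in the worst case.
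The implied constants depend only on $\ell$.
\end{theorem}

\begin{proof}
For a closed graph $M$ on $S$, let $M^i=\{(p,c\cap G_i,q)\mid(p,c,q)\in M,\ b_i\notin c\}$.
This graph is closed, and we consider it under the condition $\{G_i\}$.
A loop $(p,c)$ of $M$ is safe if and only if, for all $i$ with $b_i\notin c$, $(p,G_i)$ is not a loop of $M^i$.
For closed graphs $M_1,\ldots,M_k$ on $S$ over $G_1,\ldots,G_k$, let
\[
[M_1,\ldots,M_k]=\{(p,c,q)\mid(p,c\cap G_i,q)\in M_i\text{ for all $i$ with }b_i\notin c\}.
\]
This graph is closed, its $i$th projection is $M_i$, and it contains every graph on $S$ whose projections are contained in $M_1,\ldots,M_k$.

Let $M$ be tight.
Enlarge each $M^i$ to a closed graph $M_i$ that is maximal subject to keeping the safe loops of $M^i$ safe.
Then $M_i$ is tight.
The graph $[M_1,\ldots,M_k]$ contains $M$ and keeps its safe loops safe, so it equals $M$.

Conversely, let all $M_i$ be tight, and let $M'\supsetneq M=[M_1,\ldots,M_k]$ be closed.
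Some projection $(M')^i$ is larger than $M_i$, and thus has a new loop $(p,G_i)$.
The loop $(p,\{b_j\mid j\neq i\})$ is then safe in $M$, but not in $M'$.
The tight graphs on $S$ therefore correspond bijectively to the $k$-tuples of layerings from Lemma~\ref{lem:genbuchi}.

All of these graphs are grounded, as $(p,\{b_1,\ldots,b_k\})$ is always a safe loop.
Their obligations are the pairs $(K,\Gamma\smallsetminus\{b_i\})$, where $K$ is an even block of the $i$th layering.
Since $\Gamma\notin\F$, Corollary~\ref{cor:exact} gives the stated sum.

Its last term is in $\Omega(k\,n\,t(n)^k)$.
As $t$ is non-decreasing and $v\leq t$, the sum is at most $O(kn)\cdot t(n)^{k-1}\sum_m\binom nm t(m)$.
The remaining sum has the generating function of $t$ multiplied by $e^x$, so it is in $O(t(n))$ by~\eqref{eq:pole}.
\end{proof}

\subsection{Streett Conditions}

For a finite index set $J$, the \emph{Streett condition} $\F_J$ over $\Gamma_J=\{r_i,g_i\mid i\in J\}$ consists of the labels that contain $g_i$ whenever they contain $r_i$.
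A \emph{nested layering} for $J$ is a layering in which each odd block is assigned an index $i\in J$ and a nested layering of this block for $J\smallsetminus\{i\}$.
For $J=\emptyset$, a non-empty set thus forms a single even block.

The graph of a nested layering has all edges over $\Gamma_J$ from earlier to later blocks and within even blocks.
Within an odd block with index $i$, it has all edges whose label contains $r_i$ but not $g_i$, and the edges of the graph of the inner layering.
This graph is closed.
In an odd block with index $i$, the loops with colour $r_i$ are safe, and the other loops are safe if and only if they are safe in the inner graph.

\begin{lemma}\label{lem:streett}
The tight graphs for $\F_J$ are exactly the graphs of nested layerings for $J$, and distinct nested layerings have distinct graphs.
\end{lemma}

\begin{proof}
We use induction on $|J|$.
For $J=\emptyset$ there are no safe loops, so only complete graphs are tight.

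Order the strongly connected components of a closed graph $M$ topologically.
Let $c$ be the set of colours that occur in a component.
If $c\in\F_J$, the component has no safe loop, and we declare it even.
Otherwise we declare it odd and assign it an index $i$ with $r_i\in c$ and $g_i\notin c$.
Its edges without $r_i$ form a closed graph over $\Gamma_{J\smallsetminus\{i\}}$.
We enlarge this graph to a tight one that keeps its safe loops safe, and obtain the inner layering by induction.
Finally, we merge consecutive even blocks.
The graph of the resulting layering contains $M$ and keeps its safe loops safe, so it equals $M$ if $M$ is tight.

Conversely, add a missing edge to the graph of a nested layering.
If it leads to an earlier block, or lies in an odd block with index $i$ and carries $g_i$, then it closes a walk with label $\Gamma_J$ through an odd block, and a safe loop is lost.
Otherwise it is missing from an inner graph, and the induction hypothesis applies.

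The blocks are the strongly connected components.
The largest loop label in a block is $\Gamma_J$ if it is even, and $\Gamma_J\smallsetminus\{g_i\}$ if it has index $i$.
Hence the graph determines the layering.
\end{proof}

Let the variable $\eta$ mark the even blocks at all depths; these blocks partition the underlying set.
The nested layerings of non-empty sets for $j$ indices are counted by $\Phi_j$, where
\[
\Phi_0=\eta,\qquad \Psi_j=j\,(1+\eta)\,\Phi_{j-1},\qquad 1+\Phi_j=\frac{1+\eta}{1-\Psi_j}.
\]
Here $\Psi_j$ describes an odd block that is optionally followed by an even block.
Let $\eta_k$ be the least positive solution of $\Psi_k(\eta)=1$, and let $x_k=\ln(1+\eta_k)$.

\begin{theorem}\label{theo:streett}
Complementing Streett automata with $n$ states and $k\geq1$ pairs requires exactly
\[
2^n+n!\,[x^n]\ \frac{e^x\,(y+y^2)\,\Psi_k'(y)}{(1-\Psi_k(y))^2}
\]
states in the worst case.
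For fixed $k$, this number is in $\Theta\big(n\cdot n!\,x_k^{-n}\big)$.
\end{theorem}

\begin{proof}
The graph of a non-empty nested layering is grounded if and only if its first block is odd.
The grounded tight graphs are thus counted by $1/(1-\Psi_k)$.
Every vertex lies in exactly one even block, which belongs to a layering for some index set $J'$, and its only maximal accepting loop has the label $\Gamma_{J'}$.
The obligations are therefore the even blocks at all depths.

To choose an obligation and a non-empty subset of it, we differentiate with respect to $\eta$, substitute $y$ for $\eta$, and multiply by $y+y^2$.
The factor $e^x$ accounts for the states outside the graph.
The graph on the empty set and $w=2^n-1$ contribute $2^n$.
Corollary~\ref{cor:exact} and~\eqref{eq:pole} now give both claims.
\end{proof}

For one, two, and three pairs, the cost is about $(0.76\,n)^n$, $(2.45\,n)^n$, and $(8.18\,n)^n$.
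For a fixed condition, the bounds of Theorems~\ref{theo:rabin} and~\ref{theo:streett} change by a polynomial factor when $n$ is shifted by a constant.
Proposition~\ref{prop:state} thus yields the following.

\begin{corollary}
For each fixed Rabin, generalised Rabin, or Streett condition as above, the construction of Section~\ref{sec:upper} is optimal up to a factor polynomial in $n$, even for state-based automata over a fixed alphabet. \qed
\end{corollary}

\section{Discussion}

For acceptance on transitions, the number of states needed to complement into \buchi\ automata is now known for every Muller and Emerson--Lei condition.
Neither bound requires an analysis of the condition.
Both rest on the maximality of tight graphs: it makes templates unique, which keeps the complement small, and it turns every additional edge into an accepting run, which keeps the states of any complement apart.
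The structure of the condition matters only when the tight graphs are counted.

Our results concern the number of states.
The general construction is effective, because templates have bounded size, but we have not tried to compute them efficiently.
We have also not determined the exact cost when acceptance is placed on states, or when the complement may itself use a richer condition.
Finally, it would be interesting to know whether determinisation has a construction that is optimal for all conditions in the same way.

\end{document}
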